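\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Efficient likelihood estimation of supOU stochastic volatility models\\ and a sharp threshold for the root-$N$ rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

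\begin{document}
\maketitle

\begin{abstract}
We study the exact likelihood of $N$ equidistant returns in a stochastic volatility (SV) model whose volatility is an unobserved L\'evy-driven mixed moving average (MMA) process. Our main example is the supOU SV model with unknown drift, Gamma or tempered stable marginals of index $\kappa\in[0,1)$, and a Gamma distributed mean reversion parameter of shape $\alpha_\pi>1$. We prove that its parameters admit a regular $\sqrt N$-consistent estimator if and only if $\kappa<2(\alpha_\pi-1)$. In that case the model is locally asymptotically normal with invertible information, the maximum likelihood estimator is asymptotically normal and efficient, and the Bernstein--von Mises theorem holds. For Gamma marginals this covers the whole long memory range. It includes the mean of the volatility, for which the sample average converges at a slower rate.
\end{abstract}

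\section{Introduction}

A supOU process is a mixture of non-Gaussian Ornstein--Uhlenbeck type processes in which every jump decays at its own random speed. In the positive case it can be written as
\begin{equation}\label{supou}
X_t=\gamma+\int_0^\infty\int_{-\infty}^t e^{-a(t-s)}\,\Lambda(da,ds),\qquad t\in\R.
\end{equation}
Here $\Lambda$ is a L\'evy basis consisting of positive jumps with L\'evy measure $\nu$, the mean reversion parameter $a$ has distribution $\pi$, and the level $\gamma\ge0$ accounts for the drift. These processes were introduced in \cite{BN01} and are the leading example of mixed moving average (MMA) processes. If $\pi$ is a Gamma distribution with shape $\alpha_\pi>1$, the autocovariances decay like $t^{1-\alpha_\pi}$, so that $X$ has long memory for $\alpha_\pi\le2$. The type of the marginal law is chosen separately through $\nu$. The standard choice
\begin{equation}\label{nu}
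\nu((x,\infty))=c_\nu\,x^{-\kappa}e^{-\lambda x},\qquad c_\nu,\lambda>0,\quad 0\le\kappa<1,
\end{equation}
makes $X_t-\gamma$ Gamma distributed for $\kappa=0$ and tempered stable for $\kappa>0$. The inverse Gaussian law corresponds to $\kappa=1/2$.

In the supOU stochastic volatility (SV) model \cite{BNS01,BNS13}, the process $X$ is hidden and one observes the returns
\[
Y_t=\int_{t-1}^t\sqrt{X_s}\,dW_s,\qquad t=1,\dots,N,
\]
where $W$ is an independent Brownian motion.

The asymptotic theory for this model has been built on moments. Consistency of Generalized Method of Moments (GMM) estimators is studied in \cite{STW15}. Curato and Stelzer \cite{CS19} prove their asymptotic normality by weak dependence methods, without specifying $\nu$. For the SV model they assume identifiability and need $\alpha_\pi>3$, and they set maximum likelihood aside because the density is unknown. Under long memory, sample moments behave differently. By \cite{GLT19}, for $1<\alpha_\pi<2$ the time average of $X$ has stable fluctuations of order $N^{1/\alpha_\pi-1}$, and hence so does the average of the squared returns. Meanwhile the likelihood is used in practice. Markov chain Monte Carlo algorithms for the posterior are given in \cite{RPD04,GaS07} and, for Gamma distributed $a$, in \cite{GS10}, while \cite{J05} studies representations of the likelihood. We know of no published limit theorem for these procedures, and of no efficiency bound with which moment estimators could be compared.

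This paper has two aims. The first is to establish local asymptotic normality (LAN) of the exact likelihood of MMA SV models. The second is to determine when the supOU SV model can be estimated at the parametric rate, and to show that maximum likelihood is then optimal. The dividing line turns out to be
\begin{equation}\label{threshold}
\kappa<2(\alpha_\pi-1),
\end{equation}
which is different from the line between short and long memory. Under \eqref{threshold}, the maximum likelihood estimator of all parameters is $\sqrt N$-consistent, asymptotically normal and efficient, and the theorems of Wilks and Bernstein--von Mises hold (Theorem~\ref{main}). For Gamma marginals this applies to every $\alpha_\pi>1$, that is, whenever the process exists. For inverse Gaussian marginals it applies to $\alpha_\pi>5/4$. In particular the mean is estimated at rate $\sqrt N$ in spite of long memory, which is impossible for Gaussian long memory processes \cite{A74}. If \eqref{threshold} fails, no regular estimator of the level or of the mean attains this rate, even when all other parameters are known (Theorem~\ref{converse}).

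The closest likelihood results concern hidden Markov models. LAN and asymptotic normality are proved for finite state spaces in \cite{BR96,BRR98}, and asymptotic normality under a uniform minorization condition in \cite{DMR04}. Consistency on general state spaces is proved in \cite{DMOH11}. The proofs of normality rest on exponential forgetting of the filter, whereas a long memory supOU process has no finite-dimensional Markov representation and its correlations are not summable.

We use the principle of Le Cam and Yang \cite{LY88} that LAN can be passed from complete to incomplete data, and we prove the conditional central limit theorem that this requires. Its mixing input is a variant of the conditional ergodicity results of van Handel \cite{vH09} and Tong and van Handel \cite{TvH14}. The passage from likelihood ratios to estimators follows Ibragimov and Has'minskii \cite{IH81}. Their usual tail condition is not available, because a single long-lived jump can imitate a change of level throughout the sample. We replace it by a bound that is integrated over the level, obtained by truncating the squared returns on all dyadic scales. The converse comes from imitating a change of level by many small, slowly decaying jumps.

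Section~\ref{sec2} introduces the parametric MMA SV models. Section~\ref{sec3} treats the dependence structure of a stationary process given one of its components. Section~\ref{sec4} proves LAN for MMA SV models and gives a criterion for the efficiency of maximum likelihood. Section~\ref{sec5} contains the two theorems on the supOU SV model.

\section{L\'evy bases and MMA SV models}\label{sec2}

The parameter set $\Theta\subset\R^d$ is a product of compact intervals, and the true value $\theta_0$ is an interior point. We write $\Pb=\Pb_{\theta_0}$. The positive constants $c,C$ may change from line to line, but do not depend on $N$, $t$ or $\theta$. For a sequence $Z$ we write $Z_i^j=(Z_i,\dots,Z_j)$, and define $Z_{\le i}$ and $Z_{>i}$ similarly. The total variation distance is the supremum of the differences of expectations over functions of modulus at most one. The sampling interval is one, which amounts to a choice of the time unit.

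A L\'evy basis with positive jumps of finite variation is determined by its drift and a Poisson random measure. It is convenient to collect the jump size and the mixing variable in one mark $z$, taken from a $\sigma$-finite standard Borel measure space $(S,\Pi)$.

\begin{Definition}\label{model}
Under $\Pb_\theta$, let $\eta$ be a Poisson random measure on $S\times\R$ with intensity $q_\theta(z)\Pi(dz)\,ds$, and let $(\zeta_t)_{t\in\Z}$ be i.i.d.\ standard normal and independent of $\eta$. The MMA SV model with kernel $f_\theta$ and level $\gamma_\theta$ is
\[
X_t=\gamma_\theta+\sum_{(z,s)\in\eta,\ s<t}f_\theta(z,t-s),\qquad V_t=\int_{t-1}^tX_v\,dv,\qquad Y_t=\sqrt{V_t}\,\zeta_t .
\]
\end{Definition}

These $Y_t$ have the same joint law as the returns in the introduction. The parameter may enter both the kernel and the intensity, as in the non-centred and centred parametrizations of \cite{RPD04}.

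\begin{Assumption}\label{reg}
For some $\eps\in(0,1]$ the following conditions hold.
\begin{itemize}
\item[(i)] The level $\gamma_\theta$ is identically zero, or positive and $C^1$. We have $c\le q_\theta\le1$, and $q_\theta=1$ outside a fixed set $S_1$ with $\Pi(S_1)<\infty$. The map $\theta\mapsto q_\theta(z)$ is $C^2$, with derivatives bounded uniformly in $z$.
\item[(ii)] For $\tau>0$, the kernel $f_\theta(z,\tau)$ is positive and $C^1$ in $(\theta,\tau)$. With
\[
D_\theta=|\partial_\theta\log f_\theta|+\tau\,|\partial_\tau\log f_\theta|,
\]
we have $f_\theta\exp(D_\theta^\eps)\le\bar f$ for all $\theta$, where $\bar f(z,\tau)$ is non-increasing in $\tau$ and $\int_S\int_0^\infty\bar f\,d\tau\,d\Pi<\infty$.
\item[(iii)] $\sup_\theta\E_\theta[V_1^{-\eps}]<\infty$.
\end{itemize}
\end{Assumption}

For $t\ge1$, let $V_t^-$ be the contribution to $V_t$ of the points $(z,s)$ with $s\le0$. The next condition concerns only $\theta_0$. It limits the typical size of $V_t^-$, and is compatible with non-summable covariances.

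\begin{Assumption}\label{past}
For some $\eps\in(0,1]$, $\ \E\big[1\wedge\sum_{t>r}(V_t^-/V_t)^2\big]=O(r^{-\eps})$.
\end{Assumption}

We end the section with a Gaussian identity. For a finite vector $v$ of positive numbers put $\Phi_v=\bigotimes_t\cN(0,v_t)$. If $|r_t|,|\tilde r_t|<1$ for all $t$, direct integration gives
\begin{equation}\label{gauss}
\int\frac{d\Phi_{v(1+r)}}{d\Phi_v}\,\frac{d\Phi_{v(1+\tilde r)}}{d\Phi_v}\,d\Phi_v=\prod_t(1-r_t\tilde r_t)^{-1/2},
\end{equation}
where products of vectors are taken coordinatewise. In particular, if $|r|^2=\sum_tr_t^2\le1/2$, the $\chi^2$-divergence of $\Phi_{v(1+r)}$ from $\Phi_v$ is at most $C|r|^2$, and their total variation distance is at most $C|r|$.

\section{Dependence properties of a partially observed process}\label{sec3}

In this section $Z_t=(\xi_t,Y_t)$, $t\in\Z$, is any stationary process with values in a product of standard Borel spaces. It is defined on its canonical space and has law $\Pb$. We put $\F_t=\sigma(Z_{\le t})$ and denote by $\Pb^*$ the product of the laws of $Z_{\le0}$ and $Z_{>0}$. We assume throughout the section that
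\[
\textrm{(E):}\qquad \Pb\text{ and }\Pb^*\text{ are mutually absolutely continuous,}
\]
and write $\rho=d\Pb/d\Pb^*$.

\subsection{Conditional mixing}

Let $\mathbb Q_r$ be the law of $(Z_{\le0},Y_1^r,Z_{>r})$ that preserves the distributions of $(Z_{\le0},Y_1^r)$ and $(Y_1^r,Z_{>r})$ and makes $Z_{\le0}$ and $Z_{>r}$ conditionally independent given $Y_1^r$. Let $\beta(r)$ be its total variation distance from the true law. The next result is in the spirit of \cite{vH09,TvH14}. Under (E) it has a short proof.

\begin{Proposition}\label{mixing}
The process $Z$ is ergodic and absolutely regular, and $\beta(r)\to0$.
\end{Proposition}

\begin{proof}
An invariant event agrees a.s.\ with an event in $\sigma(Z_{\le0})$ and with an event in $\sigma(Z_{>0})$. Under $\Pb^*$ these two events agree a.s.\ and are independent. So they are trivial under $\Pb^*$ and under $\Pb$. Thus (E) implies ergodicity.

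Let $\hat\Pb$ be the stationary law of $(Y,\xi,\xi')$, where $\xi$ and $\xi'$ are conditionally independent copies given the whole sequence $Y$. Construct $\hat\Pb^*$ from $\Pb^*$ in the same way. Equivalent measures have equivalent marginals and a.s.\ equivalent conditional laws, so $\hat\Pb\sim\hat\Pb^*$. The past and the future of the triple are independent under $\hat\Pb^*$. Hence $\hat\Pb$ satisfies (E) and is ergodic.

Let $\bar\Pb$ be the law of $(Y,\xi,\xi)$. The sequence $(Y,\xi_{\le0},\xi'_{>0})$ has law $\Pb$ under $\bar\Pb$ and law $\Pb^*$ under $\hat\Pb^*$. By stationarity, $\bar\Pb$ therefore has a density $M_k$ with respect to $\hat\Pb$ on each of the increasing $\sigma$-fields
\[
\mathcal H_k=\bigcap_{l\ge k}\sigma(Y,\xi_{\le k},\xi'_{>l}),\qquad k\in\Z .
\]
The sequence $(M_k)$ is a $\hat\Pb$-martingale, and $M_{k+1}$ is the shift of $M_k$. Thus $\sqrt{M_{k+1}}$ and $\sqrt{M_k}$ have the same mean, and strict concavity forces $M_{k+1}=M_k$. By ergodicity $M_k=1$.

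Consequently, for $A\in\bigcap_l\sigma(Y,\xi_{>l})$ and every bounded function $F$ of $(Y,\xi_{\le k})$, we have $\E[F1_A]=\E[F\,\Pb(A|Y)]$. Since $k$ is arbitrary, $1_A$ is a.s.\ a function of $Y$. If in addition $A\in\sigma(Z_{>0})$, then $1_A=\Pb^*(A|Y)=\Pb^*(A|Y_{>0})$ a.s. So the $\sigma$-fields $\sigma(Y_1^r,Z_{>r})=\sigma(Y_{>0},\xi_{>r})$ decrease to $\sigma(Y_{>0})$, up to null sets. Finally,
\[
\beta(r)=\E^*\big|\,\E^*[\rho\,|\,Z_{\le0},Y_1^r,Z_{>r}]-\E^*[\rho\,|\,Z_{\le0},Y_1^r]\,\big| .
\]
Fix the value of $Z_{\le0}$. By backward and forward martingale convergence, both terms then converge in $L^1$ to the conditional expectation given $Y_{>0}$. Dominated convergence gives $\beta(r)\to0$. Applying this to the process $(Z_t,0)$ gives absolute regularity.
\end{proof}

\begin{Corollary}\label{screen}
If $F$ is a function of $Z_{r+1}^{m-r}$ with $|F|\le1$, then
\[
\big\|\E[F\,|\,Z_{\le0},Y_1^m,Z_{>m}]-\E[F\,|\,Y_1^m]\big\|_1\le4\beta(r).
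\]
\end{Corollary}

\begin{proof}
Put $\mathcal D=\sigma(Y_1^m,Z_{>m})$, and let $H$ be $\F_0\vee\mathcal D$-measurable with $|H|\le1$. Under $\mathbb Q_r$, the conditional expectation of $H$ given $(Y_1^r,Z_{>r})$ is $\mathcal D$-measurable. Hence $(F-\E[F|\mathcal D])H$ has mean zero under $\mathbb Q_r$, and mean of modulus at most $2\beta(r)$ under $\Pb$. So removing $Z_{\le0}$ from the conditioning costs at most $2\beta(r)$ in $L^1$. The mirror argument, with the gap $\{m-r+1,\dots,m\}$ and $\mathcal D=\sigma(Y_1^m)$, removes $Z_{>m}$.
\end{proof}

\subsection{Conditional distribution of the score}

Let $s_0$ be a square integrable $\F_0$-measurable random vector with $\E[s_0|\F_{-1}]=0$, and let $s_t$ be its shifts. Define
\[
S_N=\frac1{\sqrt N}\sum_{t=1}^Ns_t,\qquad J=\E[s_0s_0'],\qquad \Delta_N=\E[S_N|Y_1^N],\qquad I_N=\E[\Delta_N\Delta_N'].
\]
The central limit theorem for stationary ergodic martingale differences gives $S_N\xrightarrow{d}\cN(0,J)$. As the second moments converge too, $|S_N|^2$ is uniformly integrable.

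\begin{Lemma}\label{local}
With $r=\lfloor\sqrt m\rfloor$, there are functions $\tilde S_m$ of $Z_{r+1}^{m-r}$ such that $\|S_m-\tilde S_m\|_2\to0$.
\end{Lemma}

\begin{proof}
The first and last $r$ summands contribute $o(1)$ in $L^2$. By stationarity it is therefore enough to approximate a scalar $S_m$ by functions of $Z_1^m$. The map $s_0\mapsto S_m$ is an $L^2$-isometry on martingale differences. By density we may thus assume that $s_t=F_t-\E[F_t|\F_{t-1}]$, where $F_t$ is a fixed function of $Z_{t-K}^t$ and $|F_t|\le1$.

Put $\rho_t=\E^*[\rho|\F_t]$ and $e_t=\sqrt{\rho_{t-1}}-\E^*[\sqrt{\rho_t}\,|\F_{t-1}]\ge0$. For $t>K$ we have $\E^*[F_t|\F_{t-1}]=\E[F_t|Z_1^{t-1}]$. Bayes' formula and the Cauchy--Schwarz inequality give
\[
\big(\E[F_t|\F_{t-1}]-\E[F_t|Z_1^{t-1}]\big)^2\le\E^*\big[\,|\rho_t/\rho_{t-1}-1|\,\big|\,\F_{t-1}\big]^2\le\frac{8e_t}{\sqrt{\rho_{t-1}}}.
\]
The right side is a.s.\ summable, because $\sum_{t\ge1}\E^*e_t\le1$ and $\rho_t\to\rho>0$. A square summable sequence has partial sums $o(\sqrt m)$. Hence
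\[
S_m-m^{-1/2}\sum_{K<t\le m}\big(F_t-\E[F_t|Z_1^{t-1}]\big)\to0\quad\text{a.s.}
\]
Both terms are normalized sums of bounded martingale differences, so they are bounded in $L^4$. The convergence therefore holds in $L^2$.
\end{proof}

\begin{Theorem}\label{cclt}
For every vector $h$,
\[
\E\big[e^{ih'(S_N-\Delta_N)}\,\big|\,Y_1^N\big]-e^{-h'(J-I_N)h/2}\longrightarrow0\quad\text{in }L^1 .
\]
\end{Theorem}

\begin{proof}
Replacing $s_t$ by $h's_t$, we may take $s_t$ scalar and $h=1$. Fix $k$. In $\{1,\dots,N\}$ choose intervals $A_1,\dots,A_k$ of length $m=\lfloor N/k\rfloor-\lfloor\sqrt N\rfloor$, separated by gaps of length $\lfloor\sqrt N\rfloor$. Put
\[
U_j=m^{-1/2}\sum_{t\in A_j}s_t,\qquad \mu_j=\E[U_j|Y_{A_j}],\qquad v_j=\Var(U_j|Y_{A_j}).
\]
As $N\to\infty$ we have $S_N-k^{-1/2}\sum_jU_j\to0$ in $L^2$. The variables $U_j^2$, $\mu_j^2$ and $v_j$ are uniformly integrable over all $m$.

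Let $\tilde U_j$ be the approximation of $U_j$ from Lemma~\ref{local}. The $\sigma$-field $\mathcal G_j=\sigma(Y_{A_j},Z_t:t\notin A_j)$ contains $\sigma(Y_1^N)$, and $\tilde U_i$ is $\mathcal G_j$-measurable for $i\ne j$. Corollary~\ref{screen}, applied to truncations of $\tilde U_j$, gives
\begin{equation}\label{additive}
\Delta_N-k^{-1/2}\sum_j\mu_j\to0\quad\text{in }L^2 .
\end{equation}
Next apply it to the factors $\exp(i\tilde U_j/\sqrt k)$, one at a time, after conditioning on $\mathcal G_j$. Together with \eqref{additive} this yields
\[
\E\big[e^{i(S_N-\Delta_N)}\big|Y_1^N\big]-\prod_{j=1}^k\E\big[e^{i(U_j-\mu_j)/\sqrt k}\,\big|\,Y_{A_j}\big]\to0\quad\text{in }L^1 .
\]
By Taylor's formula, the $L^1$-distance of the product from $\exp(-\sum_jv_j/(2k))$ is at most
\[
C\,\E\big[(U_1-\mu_1)^2(1\wedge|U_1-\mu_1|/\sqrt k)+v_1(1\wedge v_1/k)\big].
\]
This tends to zero as $k\to\infty$, uniformly in $m$.

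By absolute regularity, the joint law of the $k$ pairs $(\mu_j,v_j)$ is at total variation distance $o(1)$ from that of i.i.d.\ copies. We have $\E\mu_j=0$, $\E\mu_j^2=I_m$ and $\E v_j=J-I_m$. Uniform integrability and \eqref{additive} therefore give $I_N-I_m\to0$. The weak law of large numbers, which is uniform over uniformly integrable families, gives
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\E\Big|\frac1k\sum_jv_j-(J-I_N)\Big|=0 .
\]
Letting $N\to\infty$ and then $k\to\infty$ finishes the proof.
\end{proof}

Let $\alpha(r)$ be the strong mixing coefficient between $\F_0$ and $\sigma(Y_{>r})$. For variables $F,G$ measurable with respect to these two $\sigma$-fields we use the standard bounds \cite{D94}
\begin{equation}\label{cov}
|\Cov(F,G)|\le4\alpha(r)\|F\|_\infty\|G\|_\infty,\qquad |\Cov(F,G)|\le C\alpha(r)^{1/2}\|F\|_4\|G\|_4 .
\end{equation}
An arbitrarily slow polynomial rate is enough for the information to converge.

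\begin{Lemma}\label{info}
If $\E|s_0|^4<\infty$ and $\alpha(r)=O(r^{-\eps})$ for some $\eps\in(0,1]$, then $I_N$ converges to a matrix $I$.
\end{Lemma}

\begin{proof}
By polarization we may take $s_t$ scalar. Let $r=\lceil\sqrt m\rceil$ and $k=\lfloor N/(m+r)\rfloor$. Place $k$ intervals of length $m$ in $\{1,\dots,N\}$, each preceded by a gap of length $r$. Define $\mu_j$ as above and put $T=\sqrt{m/N}\sum_j\mu_j$. Since $T$ is a function of $Y_1^N$, we have $I_N\ge2\E[TS_N]-\E[T^2]$.

By Burkholder's inequality, $S_N$ and $\mu_j$ are bounded in $L^4$. In $\E[\mu_jS_N]$, the summands after the $j$th interval contribute zero and those inside it contribute $\sqrt{m/N}\,I_m$. The preceding gap contributes $O(\sqrt{r/N})$. By \eqref{cov} the earlier summands contribute $O(\alpha(r)^{1/2})$, and likewise $\E[\mu_i\mu_j]=O(\alpha(r)^{1/2})$ for $i\ne j$. Hence
\[
I_N\ge\frac{km}{N}I_m-C\big(m^{-1/4}+km^{-\eps/4}\big).
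\]
With $\delta=\eps/16$, it follows that $I_N\ge I_m-Cm^{-\delta}$ whenever $m^{1+\delta}\le N\le m^{1+3\delta}$.

Fix a large $m$. Every sufficiently large $N$ equals $m^{\varrho^j}$ for some integer $j$ and some $\varrho\in[1+3\delta/2,1+5\delta/2]$. Apply the last inequality along the sequence $\lceil m^{\varrho^i}\rceil$, $0\le i\le j$. The errors sum to at most $Cm^{-\delta}$, so $\liminf_NI_N\ge I_m-Cm^{-\delta}$. Since $0\le I_m\le J$, the sequence converges.
\end{proof}

\begin{Corollary}\label{transfer}
Under the assumptions of Lemma~\ref{info}, $\Delta_N\xrightarrow{d}\cN(0,I)$. If $L_N>0$, $\E L_N=1$ and $\log L_N=u'S_N-\frac12u'Ju+o_\Pb(1)$, then
\[
\log\E[L_N|Y_1^N]=u'\Delta_N-\tfrac12u'Iu+o_\Pb(1).
\]
\end{Corollary}

\begin{proof}
Theorem~\ref{cclt} gives $\E e^{ih'S_N}=e^{-h'(J-I)h/2}\,\E e^{ih'\Delta_N}+o(1)$, which proves the first claim. It also shows that the conditional law of $u'(S_N-\Delta_N)$ given $Y_1^N$ converges weakly, in probability, to $G=\cN(0,u'(J-I)u)$. The translates of $x\mapsto K\wedge e^x$ are uniformly bounded and Lipschitz. Therefore
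\[
\E[K\wedge L_N|Y_1^N]=\int K\wedge e^{u'\Delta_N+x-u'Ju/2}\,G(dx)+o_\Pb(1).
\]
The $L_N$ are uniformly integrable, because their limit in law has mean one. Letting $K\to\infty$ and using the tightness of $\Delta_N$ gives the second claim.
\end{proof}

\section{Likelihood ratios of an MMA SV model}\label{sec4}

We return to Definition~\ref{model}. Let $\xi_t$ be the restriction of $\eta$ to $S\times(t-1,t]$, shifted to $S\times(0,1]$, and put $Z_t=(\xi_t,Y_t)$.

\begin{Lemma}\label{kakutani}
Under Assumptions~\ref{reg} and~\ref{past}, $Z$ satisfies \textup{(E)} and $\alpha(r)=O(r^{-\eps/2})$.
\end{Lemma}

\begin{proof}
For $t\ge1$ let $V_t^+=V_t-V_t^-$ if this is positive, and $V_t^+=1$ otherwise. This is a function of $\xi_{>0}$. Let $\Pb^+$ be the law obtained by using $V_t^+$ as the conditional variance of $Y_t$ for all $t\ge1$. Under $\Pb^+$, the past and the future are independent.

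Assumption~\ref{past} implies that $\sum_t(V_t^+/V_t-1)^2<\infty$ a.s. Kakutani's theorem, applied conditionally on $\eta$, gives $\Pb\sim\Pb^+$, and (E) follows. By \eqref{gauss}, the total variation distance of $\Pb$ and $\Pb^+$ on $\F_0\vee\sigma(Y_{>r})$ is at most $C\,\E[1\wedge\sum_{t>r}(V_t^-/V_t)^2]^{1/2}$. This gives the bound on $\alpha(r)$.
\end{proof}

Let $\mathsf p_\theta$ be the Lebesgue density of $Y_1^N$ under $\Pb_\theta$. For $u\in\mathcal U_N=\sqrt N(\Theta-\theta_0)$ define
\[
\theta_u=\theta_0+u/\sqrt N,\qquad \cL_N(u)=\mathsf p_{\theta_u}(Y_1^N)/\mathsf p_{\theta_0}(Y_1^N).
\]

\begin{Theorem}\label{lan}
Let Assumptions~\ref{reg} and~\ref{past} hold. There are a matrix $I$ and functions $\Delta_N$ of $Y_1^N$ such that $\Delta_N\xrightarrow{d}\cN(0,I)$ and, for every $u\in\R^d$,
\begin{equation}\label{LAN}
\log\cL_N(u)=u'\Delta_N-\tfrac12u'Iu+o_\Pb(1).
\end{equation}
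Moreover, $\cL_N$ is a.s.\ continuous, and for every $p\ge2$
\begin{equation}\label{holder}
\E\big|\cL_N(u)^{1/p}-\cL_N(\tilde u)^{1/p}\big|^p\le C_p|u-\tilde u|^p,\qquad u,\tilde u\in\mathcal U_N .
\end{equation}
\end{Theorem}

\begin{proof}
\emph{The complete data.} The laws of the infinite past of $\eta$ may be mutually singular for different $\theta$. We remove this difficulty by a change of time. Let $\eta^\circ$ be a Poisson random measure on $S\times(-\infty,0]$ with intensity $\Pi(dz)\,ds$. Under $\Pb_\theta$, we represent the points of $\eta$ up to time zero as $(z,s/q_\theta(z))$ with $(z,s)\in\eta^\circ$. For $t\ge1$ and every $\theta$ put
\[
V_t(\theta)=\gamma_\theta+\int_{t-1}^t\Big(\sum_{(z,s)\in\eta^\circ}f_\theta\big(z,v-s/q_\theta(z)\big)+\sum_{(z,s)\in\eta,\ 0<s<v}f_\theta(z,v-s)\Big)dv .
\]
Then $V_t=V_t(\theta)$ under $\Pb_\theta$. The complete data are $\eta^\circ$, $\xi_1^N$ and $Y_1^N$. With respect to a fixed dominating measure, their log-density is
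\[
\ell_N(\theta)=\sum_{t=1}^N\Big(\psi_t(\theta)-\frac12\log V_t(\theta)-\frac{Y_t^2}{2V_t(\theta)}\Big),\qquad
\psi_t(\theta)=\int_{S_1\times(t-1,t]}\log q_\theta\,d\eta-\int_{S_1}q_\theta\,d\Pi .
\]

\emph{Derivatives.} Define $\bar V_t$ like $V_t(\theta)$, with $1$ in place of $\gamma_\theta$ and $\bar f(z,v-s)$ in place of each summand. Then $\E_\theta\bar V_t\le C$. For a point of $\eta^\circ$, the age $\tau=v-s/q_\theta(z)$ satisfies $\tau\ge v-s$ and $|\partial_\theta\tau|\le C\tau$. So the derivative of each summand is bounded by $Cf_\theta D_\theta$, and hence by $C\bar f(z,v-s)$. It follows that $V_t(\theta)$ is a.s.\ $C^1$ in $\theta$.

Put $H_t(\theta)=\partial_\theta\log V_t(\theta)$. Up to a constant, $|H_t(\theta)|$ is bounded by an average of the values $D_\theta$ with weights $f_\theta/V_t(\theta)$, in which the level counts as one more term. The function $x\mapsto\exp((x+x_0)^\eps)$ is convex on $[0,\infty)$ for large $x_0$. Jensen's inequality therefore gives
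\[
|H_t(\theta)|\le C\big(\log(C\bar V_t/V_t(\theta))\big)^{1/\eps}.
\]
By Assumption~\ref{reg}(iii) we conclude that
\begin{equation}\label{Hmom}
\sup_{t,\theta}\E_\theta|H_t(\theta)|^p<\infty\quad\text{for every }p .
\end{equation}

\emph{Proof of \eqref{holder}.} The density $\mathsf p_\theta(y)$ is the integral of $e^{\ell_N(\theta)}$ over the hidden variables, with respect to a finite measure. It is positive. If no coordinate of $y$ vanishes, the integrand is bounded, so $\mathsf p_\theta(y)$ is continuous in $\theta$. Under $\Pb_\theta$,
\[
\partial_\theta\ell_N(\theta)=\sum_{t=1}^N\big(\partial_\theta\psi_t(\theta)+\tfrac12H_t(\theta)(\zeta_t^2-1)\big)
\]
is a martingale. By \eqref{Hmom} and Burkholder's inequality, its $L^p$-norm is at most $C_p\sqrt N$. Integrating along a segment shows that the $L^p$-distance of $e^{\ell_N(\theta)/p}$ and $e^{\ell_N(\tilde\theta)/p}$, under the dominating measure, is at most $C_p\sqrt N|\theta-\tilde\theta|$. For fixed $y$, the number $\mathsf p_\theta(y)^{1/p}$ is the $L^p$-norm of $e^{\ell_N(\theta)/p}$ in the hidden variables. The reverse triangle inequality now gives \eqref{holder}.

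\emph{Proof of \eqref{LAN}.} We work under $\Pb$. Let $\tilde V_t(\theta)$ be obtained by inserting $\gamma_\theta$ and $f_\theta$ into Definition~\ref{model}, without moving the points of $\eta$. Put $\tilde H_t=\partial_\theta\log\tilde V_t$ and $G_t=\tilde H_t(\theta_0)$. These sequences are stationary, and $G_t$ has all moments by the argument for \eqref{Hmom}.

The functions $V_t(\cdot)$ and $\tilde V_t(\cdot)$ differ only through the points up to time zero. The expectation of their $C^1$-distance is at most $C\int_S\int_{t-1}^\infty\bar f\,d\tau\,d\Pi$, which tends to zero. Since $\inf_\theta\tilde V_t(\theta)>0$, we obtain $H_t(\theta)-G_t\to0$ in probability as $t\to\infty$ and $\theta\to\theta_0$.

Let $|\theta-\theta_0|\le|u|/\sqrt N$. The density of the law of $(\eta^\circ,\xi_1^N)$ under $\Pb$ with respect to its law under $\Pb_\theta$ has second moment $\exp(N\int(q_{\theta_0}-q_\theta)^2q_\theta^{-1}\,d\Pi)$, which is bounded. So for such $\theta$ and $t\le N$, the bound \eqref{Hmom} also holds with $\E$ in place of $\E_\theta$. Put $\delta_t=\log V_t(\theta_u)-\log V_t(\theta_0)$. Integrating $H_t$ along the segment from $\theta_0$ to $\theta_u$, we get
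\[
\max_{t\le N}\E|\sqrt N\delta_t|^4=O(1),\qquad \frac1N\sum_{t=1}^N\E\big|\sqrt N\delta_t-u'G_t\big|^2\to0 .
\]
The $\delta_t$ are independent of the $\zeta_t$. By Taylor's formula and the ergodic theorem, the Gaussian part of $\ell_N(\theta_u)-\ell_N(\theta_0)$ is therefore
\[
-\frac12\sum_{t=1}^N\big(\delta_t+\zeta_t^2(e^{-\delta_t}-1)\big)=\frac1{2\sqrt N}\sum_{t=1}^Nu'G_t(\zeta_t^2-1)-\frac14\E[(u'G_0)^2]+o_\Pb(1).
\]
The $\psi_t$ are i.i.d.\ log-densities. Their first two derivatives are continuous and bounded by a constant times $1+\eta(S_1\times(t-1,t])$, so they have the usual second order expansion. Altogether,
\[
\ell_N(\theta_u)-\ell_N(\theta_0)=u'S_N-\tfrac12u'Ju+o_\Pb(1),\qquad s_t=\partial_\theta\psi_t(\theta_0)+\tfrac12G_t(\zeta_t^2-1),
\]
where we used that the two parts of $s_t$ are orthogonal. Since $\cL_N(u)=\E[e^{\ell_N(\theta_u)-\ell_N(\theta_0)}|Y_1^N]$, the result follows from Lemma~\ref{kakutani} and Corollary~\ref{transfer}.
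\end{proof}

Let $\hat\theta_N$ be any measurable maximizer of $\theta\mapsto\mathsf p_\theta(Y_1^N)$ over $\Theta$. The next theorem controls it by means of tests whose error of the second kind is small only after integration.

\begin{Theorem}\label{mle}
Let Assumptions~\ref{reg} and~\ref{past} hold and let $I$ be invertible. Suppose that for every $\delta>0$ there are events $A_N\in\sigma(Y_1^N)$ and constants $c,C$ such that, for all large $N$ and all $R\ge1$,
\begin{equation}\label{tests}
\Pb(A_N)\ge1-\delta,\qquad \int_{\mathcal U_N\cap\{|u|\ge R\}}\Pb_{\theta_u}(A_N)\,du\le CR^{-c}.
\end{equation}
Then the following statements hold as $N\to\infty$.
\begin{itemize}
\item[(i)] $\sqrt N(\hat\theta_N-\theta_0)=I^{-1}\Delta_N+o_\Pb(1)\xrightarrow{d}\cN(0,I^{-1})$.
\item[(ii)] $2\log\big(\mathsf p_{\hat\theta_N}(Y_1^N)/\mathsf p_{\theta_0}(Y_1^N)\big)\xrightarrow{d}\chi^2_d$.
\item[(iii)] For every prior with a continuous density on $\Theta$ that is positive at $\theta_0$, the total variation distance between the posterior and $\cN(\hat\theta_N,(NI)^{-1})$ tends to zero in probability.
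\end{itemize}
\end{Theorem}

\begin{proof}
Take $p>2d$ so large that $2d(d+1)/p<c/2$. By \eqref{holder} and Kolmogorov's continuity theorem, the $\frac12$-H\"older constant of $\cL_N^{1/p}$ on a unit cube in $\mathcal U_N$ has a $p$th moment that is bounded uniformly in $N$ and in the cube. In particular \eqref{LAN} holds uniformly on compact sets.

For large $N$, cover $\mathcal U_N\cap\{2R\le|u|\le4R\}$ by $O(R^d)$ unit cubes in $\mathcal U_N$. With probability at least $1-C/R$, all their H\"older constants are at most $R^{(d+1)/p}$. Suppose that this happens and that $\cL_N(u)\ge1$ at some point with $2R\le|u|\le4R$. Then $\cL_N\ge2^{-p}$ on the intersection of its cube with a ball of radius $R^{-2(d+1)/p}/4$. Hence $\int_{|u|\ge R}\cL_N\,du\ge C^{-1}R^{-c/2}$. On the other hand, \eqref{tests} says that
\begin{equation}\label{tailint}
\E\Big[1_{A_N}\int_{|u|\ge R}\cL_N(u)\,du\Big]\le CR^{-c}.
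\end{equation}
Markov's inequality and summation over dyadic $R$ show that
\[
\limsup_{R\to\infty}\limsup_{N\to\infty}\Pb\Big(\sup_{|u|\ge R}\cL_N(u)\ge1\Big)\le\delta .
\]
As $\delta$ is arbitrary and $\cL_N(0)=1$, the sequence $\sqrt N(\hat\theta_N-\theta_0)$ is tight. Now (i) and (ii) follow from the locally uniform version of \eqref{LAN}. Together with \eqref{tailint}, that version also gives
\[
\int_{\R^d}\big|\cL_N(u)1_{\mathcal U_N}(u)-e^{u'\Delta_N-u'Iu/2}\big|\,du=o_\Pb(1).
\]
Multiplying by the prior density, which is bounded and continuous, and normalizing yields (iii).
\end{proof}

\begin{Remark}\label{eff}
An estimator $\tilde\theta_N$ is called regular if $\sqrt N(\tilde\theta_N-\theta_u)$ has a limit law under $\Pb_{\theta_u}$ that does not depend on $u$. By (i) and Le Cam's third lemma, $\hat\theta_N$ is regular. By H\'ajek's convolution theorem \cite{IH81,vdV98}, \eqref{LAN} implies that the limit law of any regular estimator is the convolution of $\cN(0,I^{-1})$ with a probability measure. In this sense $\hat\theta_N$ is efficient.
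\end{Remark}

\section{Maximum likelihood estimation of the supOU SV model}\label{sec5}

\begin{Assumption}\label{family}
The volatility is given by \eqref{supou} and \eqref{nu}. The measure $\pi$ is a Gamma distribution with shape $\alpha_\pi>1$ and scale $b>0$, or else $\pi=\sum_{i=1}^kw_i\delta_{a_i}$ with known $k$, weights $w_i>0$ and rates $0<a_1<\dots<a_k$. In the second case we put $\alpha_\pi=\infty$ and use $a_1,\dots,a_k,w_1,\dots,w_{k-1}$ as parameters. We write $\theta=(\gamma,\vartheta)$, where $\vartheta$ collects $c_\nu,\lambda,\kappa$ and the parameters of $\pi$. The stated inequalities hold on all of $\Theta$, and each of $\gamma$ and $\kappa$ is either identically zero or positive on $\Theta$. Any of the coordinates may be known, in which case it is omitted from $\theta$.
\end{Assumption}

The discrete case is the model of \cite{BNS01}, with one or several components. We write
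\[
\nu_p=\int x^p\,\nu(dx)=p\,c_\nu\Gamma(p-\kappa)\lambda^{\kappa-p}\quad(p>\kappa),\qquad g_a(\tau)=\int_{\tau-1}^\tau e^{-av}1_{\{v>0\}}\,dv .
\]
A jump of size $x$ at time $s$ with rate $a$ contributes $xg_a(t-s)$ to $V_t$.

\subsection{Efficient estimation below the threshold}

\begin{Lemma}\label{verify}
Assumption~\ref{family} implies Assumption~\ref{reg}. If $\theta_0$ satisfies \eqref{threshold}, then Assumption~\ref{past} holds too. In that case there are $\eps\in(0,1]$ and a neighbourhood $\mathcal V$ of $\vartheta_0$ such that
\begin{equation}\label{unifpast}
\Pb_\theta\Big(\sum_{t>r}(V_t^-)^2>r^{-\eps}\Big)\le Cr^{-\eps}\qquad\text{for all }r\ge1\text{ and all }\theta\text{ with }\vartheta\in\mathcal V .
\end{equation}
\end{Lemma}

\begin{proof}
We use marks $z=(z_1,z_2)$, a product measure $\Pi$, and the kernel $f_\theta=x_\theta(z)e^{-a_\theta(z)\tau}$. In the Gamma case, $z_2$ is uniform on $(0,1)$, the rate $a_\theta$ is the $z_2$-quantile of $\pi$, and we put $w=1$. In the discrete case, $z_2\in\{1,\dots,k\}$ carries counting measure, $a_\theta=a_{z_2}$ and $w=w_{z_2}$. If $\kappa=0$, we give $z_1>0$ the measure $C_0e^{-z_1}dz_1$ with $C_0=\max_\Theta c_\nu$, and put $x_\theta=z_1/\lambda$ and $q_\theta=wc_\nu/C_0$. If $\kappa>0$, we give $z_1>0$ Lebesgue measure, put $q_\theta=1$, and let $x_\theta$ solve $wc_\nu x^{-\kappa}e^{-\lambda x}=z_1$. In all cases $(x_\theta,a_\theta)$ maps $q_\theta\Pi$ to $\nu\otimes\pi$, and Assumption~\ref{reg}(i) holds.

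We claim that
\begin{equation}\label{logder}
|\partial_\theta\log x_\theta|\le C(1+|\log x_\theta|),\qquad |\partial_\theta\log a_\theta|\le C(1+|\log a_\theta|).
\end{equation}
The first bound is clear for $\kappa=0$. For $\kappa>0$ it follows from
\[
(\kappa+\lambda x)\,\partial_\theta\log x=\partial_\theta\log(wc_\nu)-\log x\,\partial_\theta\kappa-x\,\partial_\theta\lambda .
\]
For the second bound only the derivative in $\alpha_\pi$ needs attention. Let $\varphi$ be the Gamma density with scale one and put $y=a_\theta/b$. Then
\[
y\varphi(y)\,\partial_{\alpha_\pi}\log y=-\int_0^y\partial_{\alpha_\pi}\varphi=\int_y^\infty\partial_{\alpha_\pi}\varphi,\qquad |\partial_{\alpha_\pi}\varphi(v)|\le C(1+|\log v|)\varphi(v).
\]
Use the first integral for $y\le1$ and the second for $y>1$. This proves \eqref{logder}.

By \eqref{logder}, $D_\theta\le C(1+|\log x_\theta|+|\log a_\theta|+a_\theta\tau)^2$. Put $\bar x=\sup_\theta x_\theta$, $\underline a=\inf_\theta a_\theta$ and $\bar a=\sup_\theta a_\theta$. For every small $\delta>0$,
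\[
f_\theta\exp(D_\theta^{1/3})\le\bar f:=C_\delta\,(\bar x^{1-\delta}+\bar x^{1+\delta})(\underline a^{-\delta}+\bar a^{\delta})\,e^{-\underline a\tau/2}.
\]
Since $x_\theta$ is monotone in $z_1$, we have $\Pi(\bar x>x)\le Cx^{-\bar\kappa}e^{-cx}$ with $\bar\kappa=\max_\Theta\kappa<1$. Gamma quantiles increase in both parameters, so in the Gamma case $\underline a$ and $\bar a$ are themselves Gamma distributed, with shapes larger than one. By H\"older's inequality $\bar f$ is integrable for small $\delta$. This gives (ii).

The variable $X_0-\gamma$ has L\'evy density $c_\nu\int a^{-1}\pi(da)\,x^{-1-\kappa}e^{-\lambda x}$ and no drift, and $\E_\theta V_1^{-p}\le\E_\theta X_0^{-p}$ by Jensen's inequality. If $\kappa=0$, the law of $X_0-\gamma$ is Gamma, and this moment is bounded on $\Theta$ for small $p>0$. If $\kappa>0$, its Laplace transform is at most $C\exp(-cv^{c})$ at $v>0$, and the moment is bounded for every $p$. This gives (iii).

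Finally, let $U_t=\sum_{s\le0}xe^{-a(t-s)}$ be the contribution to $X_t$ of the jumps up to time zero. It is non-increasing in $t$, and $V_{t+1}^-\le U_t$. For $\kappa<\delta\le1$ and $0<\varrho<\alpha_\pi-1$,
\[
\E_\theta U_t^\delta\le\nu_\delta\int\frac{e^{-\delta at}}{\delta a}\,\pi(da)\le Ct^{-\varrho},
\]
locally uniformly in $\vartheta$. Under \eqref{threshold} we can choose such $\delta$ and $\varrho$ at $\theta_0$, together with $p$, so that $\E V_1^{-p}<\infty$ and $\varrho/\delta>1/2+1/p$. Indeed, take $\delta$ small if $\kappa=0$, and take $p$ large if $\kappa>0$. Pick $K_1<\varrho/\delta$ and $K_2>1/p$ with $K_1-K_2>1/2$. Markov's inequality at dyadic times shows that $V_t^-\le Ct^{-K_1}$ for all $t>r$, outside an event of $\Pb_\theta$-probability at most $Cr^{-c}$. This proves \eqref{unifpast}. Moreover, $\sum_{t>r}\Pb(V_t<t^{-K_2})\le Cr^{1-pK_2}$, and Assumption~\ref{past} follows.
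\end{proof}

We now construct the tests required in Theorem~\ref{mle}. For $\vartheta$ we use the familiar fact that differencing removes long memory.

\begin{Lemma}\label{increments}
Under Assumption~\ref{family} there are a continuous vector function $M$ and statistics $\hat M_N=\hat M_N(Y_1^N)$ such that, for all $\theta\in\Theta$ and $p\ge2$,
\[
|M(\vartheta)-M(\vartheta_0)|\ge c|\vartheta-\vartheta_0|,\qquad \E_\theta|\hat M_N-M(\vartheta)|^p\le C_pN^{-p/2}.
\]
\end{Lemma}

\begin{proof}
Put $\nabla V_t=V_t-V_{t-1}$ and $k_a(\tau)=g_a(\tau)-g_a(\tau-1)$. The joint cumulants of the increments do not involve $\gamma$, and equal
\[
\operatorname{cum}(\nabla V_{t_1},\dots,\nabla V_{t_p})=\nu_p\iint\prod_{j=1}^pk_a(t_j-s)\,ds\,\pi(da).
\]
The total variation of $g_a$ is at most $2$, whatever the value of $a$. Hence $\sum_t|k_a(t-s)|\le2$ and $\int|k_a|\le2$. So the cumulants are smooth in $\vartheta$, and
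\begin{equation}\label{cum}
\sum_{t_2,\dots,t_p}|\operatorname{cum}(\nabla V_{t_1},\dots,\nabla V_{t_p})|\le2^p\nu_p .
\end{equation}

We first show that the cumulants determine $\vartheta$. For $j\ge2$,
\begin{equation}\label{acf}
\Cov(\nabla V_0,\nabla V_j)=-\nu_2\int e^{-a(j-2)}\,\frac{(1-e^{-a})^4}{2a^3}\,\pi(da).
\end{equation}
By uniqueness in the Hausdorff moment problem, these numbers determine $\nu_2$ and $\pi$. The fourth and sixth cumulants of $\nabla V_0$ then determine $\nu_4$ and $\nu_6$. We have
\[
\frac{\nu_2\nu_6}{\nu_4^2}=\frac34\cdot\frac{(5-\kappa)(4-\kappa)}{(3-\kappa)(2-\kappa)},\qquad \frac{\nu_4}{\nu_2}=\frac{2(3-\kappa)(2-\kappa)}{\lambda^2}.
\]
The first ratio has a positive derivative in $\kappa$. So $(c_\nu,\lambda,\kappa)\mapsto(\nu_2,\nu_4,\nu_6)$ is injective and has an injective derivative.

Next suppose that all cumulants have derivative zero at $\vartheta_0$ in a direction $h$. In the Gamma case, \eqref{acf} shows that the signed measure $\partial_h(\nu_2\pi)$ vanishes. As $1$, $a$ and $\log a$ are linearly independent, $\nu_2$, $b$ and $\alpha_\pi$ have derivative zero. In the discrete case the corresponding conclusion follows from the linear independence of the sequences $(e^{-a_ij})_j$ and $(je^{-a_ij})_j$. Then $\nu_4$ and $\nu_6$ have derivative zero too, and $h=0$.

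Cumulants are polynomials in moments. So finitely many joint moments of the increments have an injective Jacobian at $\vartheta_0$, which gives the required lower bound near $\vartheta_0$. By compactness, finitely many further moments give it on the rest of the parameter set. Let $M(\vartheta)=\E_\theta P(\nabla V_2,\dots,\nabla V_l)$ be the resulting vector, where $P$ is a vector of monomials.

Expand $P_t=P(\nabla V_{t+2},\dots,\nabla V_{t+l})$ in monomials in $V_{t+1},\dots,V_{t+l}$, and replace each power $V_i^j$ by $Y_i^{2j}/(2j-1)!!$. This gives a polynomial $\hat P_t$ in $Y_{t+1}^{t+l}$ with $\E_\theta[\hat P_t|\eta]=P_t$. Let $\hat M_N$ be the average of $\hat P_0,\dots,\hat P_{N-l}$, and put $\hat M_N=0$ if $N<l$. Given $\eta$, the differences $\hat P_t-P_t$ are centred and $l$-dependent, and all their unconditional moments are bounded on $\Theta$. By the Marcinkiewicz--Zygmund inequality, their sum is $O(\sqrt N)$ in every $L^p$.

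It remains to treat one coordinate of $\sum_tP_t$. By the Leonov--Shiryaev formula \cite[Theorem~2.3.2]{B81}, $\operatorname{cum}(P_{t_1},\dots,P_{t_p})$ is a finite sum of products of cumulants of increments. The sum runs over the partitions of the factors whose blocks connect the $p$ monomials. Order the blocks so that the first meets $P_{t_1}$ and each later one meets a monomial that has been met before. Sum over $t_2,\dots,t_p$ block by block, in the reverse order, using \eqref{cum}. The result is bounded. So all cumulants of $\sum_tP_t$ are $O(N)$, and its central moments of even order $p$ are $O(N^{p/2})$, uniformly on $\Theta$.
\end{proof}

The increments carry no information on $\gamma$, and under long memory ordinary averages fluctuate too much. The next lemma provides a set of high probability that is nevertheless thin in the direction of the level, whatever the rest of the volatility path may be. The blocks are arranged as in a Cantor set, a device used for exponential inequalities in \cite{MPR09}.

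\begin{Lemma}\label{thin}
Suppose that $\alpha(r)=O(r^{-\eps})$ for some $\eps>0$, and let $0<\gamma_-<\gamma_+$. For every $L\ge1$ there are sets $B_N\subset\R^N$ and a constant $C_L$ such that $\Pb(Y_1^N\in B_N)\ge1-12/L^2$ and
\[
\int_{\gamma_-}^{\gamma_+}\Phi_{\gamma+v}(B_N)\,d\gamma\le\frac{C_L}{\sqrt N}\qquad\text{for every }v\in[0,\infty)^N .
\]
\end{Lemma}

\begin{proof}
Choose $K$ with $\Pb(Y_1^2\ge K)\le L^{-2}$. Put $r_j=r_0\lceil2^{j/2}\rceil$, where the integer $r_0$ is so large that $16L^2\sum_{j\ge0}(j+1)^2\alpha(r_j)\le1$. Let $n_0=1$ and $n_{j+1}=2n_j+r_j$. Then $n_j\le C_L2^j$.

We define functions $T_j$ of $y_1^{n_j}$ recursively. Let $T_0$ be $1\wedge(y_1^2/K)$ minus its mean under $\Pb$. Given $T_j$, let $\tilde T_j$ be the same function of the last $n_j$ coordinates of $y_1^{n_{j+1}}$. To obtain $T_{j+1}$, project $T_j+\tilde T_j$ onto the interval with endpoints $\pm L(j+1)2^{(j+1)/2}$ and subtract the mean under $\Pb$.

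We have $|T_j|\le2L(j+1)2^{j/2}$, and projection does not increase the variance. So \eqref{cov} gives
\[
\frac{\Var T_{j+1}}{2^{j+1}}\le\frac{\Var(T_j+\tilde T_j)}{2^{j+1}}\le\frac{\Var T_j}{2^j}+16L^2(j+1)^2\alpha(r_j).
\]
All these ratios are therefore at most $2$. By Chebyshev's inequality, $T_j+\tilde T_j$ lies in the interior of its interval with probability at least $1-2L^{-2}(j+1)^{-2}$.

Let $l$ be maximal with $n_l\le N$, so that $2^l\ge N/C_L$. The function $T_l$ is computed along a binary tree whose $2^l$ leaves are coordinates $t$. Call a leaf active if $y_t^2<K$ and every sum on its path to the root lies in the interior of its interval. By stationarity, a given leaf is inactive with probability at most $5/L^2$. Let $B_N$ be the set where $|T_l|\le L2^{l/2}$ and at least half of the leaves are active. The inequalities of Chebyshev and Markov give $\Pb(Y_1^N\in B_N)\ge1-12/L^2$.

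Now realize all the measures $\Phi_{\gamma+v}$ at once by putting $y_t(\gamma)=\sqrt{\gamma+v_t}\,\zeta_t$. The map $\gamma\mapsto T_l(y(\gamma))$ is continuous, piecewise linear and non-decreasing. Its derivative is at least $K^{-1}\sum\zeta_t^2$, where the sum is over the active leaves. Choose $c_0$ with $\Pb(\zeta_1^2<c_0)=1/8$. Outside an event of probability at most $\exp(-c2^l)$, at most a quarter of the leaves have $\zeta_t^2<c_0$. The derivative is then at least $c_02^l/(4K)$ whenever $y(\gamma)\in B_N$. On the interval where $|T_l|\le L2^{l/2}$, the function increases by at most $2L2^{l/2}$. Hence the set $\{\gamma:y(\gamma)\in B_N\}$ has Lebesgue measure at most $C_L2^{-l/2}$. Taking expectations proves the claim.
\end{proof}

We can now prove the first main result.

\begin{Theorem}\label{main}
Let Assumption~\ref{family} hold, and let the true parameter satisfy $\kappa<2(\alpha_\pi-1)$. Then the supOU SV model has the LAN property \eqref{LAN} with a positive definite matrix $I$. The maximum likelihood estimator is regular and efficient, with
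\[
\sqrt N(\hat\theta_N-\theta_0)\xrightarrow{d}\cN(0,I^{-1}),
\]
and statements (ii) and (iii) of Theorem~\ref{mle} hold.
\end{Theorem}

\begin{proof}
LAN follows from Lemma~\ref{verify} and Theorem~\ref{lan}. We check the remaining hypotheses of Theorem~\ref{mle}. Write $u=(u_1,u_2)$ in accordance with $\theta=(\gamma,\vartheta)$, and let
\[
A_N'=\{|\hat M_N-M(\vartheta_0)|\le L/\sqrt N\}.
\]
By Lemma~\ref{increments}, for every $p$,
\begin{equation}\label{momtest}
\Pb(A_N')\ge1-C/L^2,\qquad \Pb_{\theta_u}(A_N')\le C_{p,L}(1+|u_2|)^{-p}.
\end{equation}
If $\gamma$ is unknown, let $[\gamma_-,\gamma_+]$ be its range. Lemma~\ref{thin} applies because of Lemma~\ref{kakutani}.

\emph{The matrix $I$ is invertible.} Suppose that $u'Iu=0$ and $u\ne0$. For every real $x$ we then have $\cL_N(xu)\to1$ in probability, and hence in $L^1$. So the laws of $Y_1^N$ under $\theta_{xu}$ and $\theta_0$ are at total variation distance $o(1)$. Taking $L$ and then $x$ large in \eqref{momtest} shows that $u_2=0$. Thus $\gamma$ is unknown and $u$ points in its direction. Now $\liminf_N\Pb_{\theta_{xu}}(Y_1^N\in B_N)\ge1-12/L^2>0$ for every $x$. But by Lemma~\ref{thin}, applied conditionally on $\eta$, the integral of this probability over $x$ is bounded in $N$. This contradicts Fatou's lemma.

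If $\gamma$ is known, \eqref{momtest} gives \eqref{tests} and the proof is complete. Assume from now on that $\gamma$ is unknown.

\emph{Tests on one block.} We claim that for every $\varrho\in(0,\operatorname{diam}\Theta]$ there are an integer $m\le C\varrho^{-2}$ and a set $D\subset\R^m$ with
\begin{equation}\label{blocktest}
\Pb(Y_1^m\in D)\ge0.9,\qquad \Pb_\theta(Y_1^m\in D)\le0.1\quad\text{if }\varrho\le|\theta-\theta_0|\le2\varrho .
\end{equation}
By Le Cam's third lemma, $\Delta_m\xrightarrow{d}\cN(Ih,I)$ under $\theta_0+h/\sqrt m$. By \eqref{holder} with $p=2$, the probability of a given ball converges uniformly for $h$ in compact sets. As $I$ is invertible, for small $\varrho$ we can take $D=\{|\Delta_m|\le K_1\}$ and $m=\lceil K_2\varrho^{-2}\rceil$, with $K_1$ and then $K_2$ large.

For the remaining $\varrho$, one sufficiently large $m$ works. Indeed, $\Cov_\theta(V_0,V_t)\to0$ uniformly on $\Theta$. Hence $(\hat M_m,m^{-1}\sum_{t\le m}Y_t^2)$ converges in probability, uniformly on $\Theta$, to $(M(\vartheta),\E_\theta V_1)$. This continuous function separates $\theta_0$ from every other point of $\Theta$. This proves \eqref{blocktest}.

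\emph{Majority vote.} Let $R$ be a power of two with $R_0\le R\le\sqrt N\operatorname{diam}\Theta$. Take $m$ and $D$ from \eqref{blocktest} with $\varrho=R/\sqrt N$. Put $k=\lceil\log^2R\rceil$ and $r=\lfloor N/(2k)\rfloor$. If $R_0$ and $N$ are large, then $m\le r$. Consider the blocks
\[
\{(2j-1)r+1,\dots,(2j-1)r+m\},\qquad j=1,\dots,k .
\]
Let $A_{N,R}$ be the event that the vector of returns lies in $D$ for more than half of these blocks.

For $t$ in the $j$th block, let $V_t^*\ge\gamma_-$ be obtained from $V_t$ by deleting the jumps up to time $(2j-2)r$. Put $Y_t^*=\sqrt{V_t^*}\,\zeta_t$. The blocks of $Y^*$ are independent. Let $G$ be the event that $\sum(V_t-V_t^*)^2\le N^{-\eps/2}$, where the sum is over all blocks. This event is determined by the jumps and does not involve $\gamma$. Since $k=O(\log^2N)$, \eqref{unifpast} gives
\[
\Pb_\theta(G^c)\le N^{-\eps/2}\qquad\text{for }\vartheta\in\mathcal V\text{ and large }N .
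\]
On $G$, by \eqref{gauss}, the conditional $\chi^2$-divergence of the blocks of $Y$ from those of $Y^*$, given $\eta$, is at most $CN^{-\eps/2}$. So their unconditional laws are at total variation distance at most $CN^{-\eps/4}$. In particular \eqref{blocktest} holds for each block of $Y^*$, with $0.8$ and $0.2$ in place of $0.9$ and $0.1$, when $\vartheta\in\mathcal V$. Hoeffding's inequality for $Y^*$ now gives
\begin{equation}\label{vote}
\Pb(A_{N,R}^c)\le e^{-ck}+CN^{-\eps/4},\qquad \Pb_{\theta_u}(A_{N,R}\cap G)\le Ce^{-ck}.
\end{equation}
The second bound holds for $R\le|u|\le2R$ and $\vartheta_0+u_2/\sqrt N\in\mathcal V$. It uses the Cauchy--Schwarz inequality and the $\chi^2$-bound on $G$.

\emph{Conclusion.} Put $A_N=A_N'\cap\{Y_1^N\in B_N\}\cap\bigcap_RA_{N,R}$. There are $O(\log N)$ values of $R$. So, given $\delta>0$, we can choose $L$ and $R_0$ such that $\Pb(A_N)\ge1-\delta$ for all large $N$.

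We split the integral of $\Pb_{\theta_u}(A_N)$ over $R\le|u|\le2R$ into three parts. The region $|u_2|>N^{\eps/(4d)}$ contributes $O(N^{-1})$, by \eqref{momtest} with $p$ large. In the remaining region $\vartheta\in\mathcal V$ for large $N$, and the event $G$ contributes at most $CR^de^{-ck}$ by \eqref{vote}. For the event $G^c$ we condition on $\eta$ and apply Lemma~\ref{thin}. For each fixed $u_2$ in that region this gives
\[
\int\Pb_{\theta_u}(Y_1^N\in B_N,\,G^c)\,du_1\le C_LN^{-\eps/2}.
\]
So $G^c$ contributes at most $CN^{-\eps/4}$. Since $R\le C\sqrt N$, the three parts add up to at most $CR^{-\eps/2}$. Summing over dyadic $R$ proves \eqref{tests}, the range $R<2R_0$ being absorbed in the constant. Theorem~\ref{mle} and Remark~\ref{eff} complete the proof.
\end{proof}

\begin{Remark}
The parameters estimated in \cite{STW15,CS19} are $\mu=\nu_1+\gamma/\int a^{-1}\pi(da)$, $\sigma^2=\nu_2$, $\alpha_\pi$ and $B=-b$. They are smooth functions of $\theta$, and so is $\E_\theta X_0$. By the delta method, all of them are estimated efficiently at rate $\sqrt N$. We have no closed formula for $I$. However, statements (ii) and (iii) of Theorem~\ref{mle} give confidence regions that do not require it, and they take the same form under short and long memory.
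\end{Remark}

\subsection{Failure of the parametric rate at and above the threshold}

\begin{Theorem}\label{converse}
Let Assumption~\ref{family} hold with $\pi$ a Gamma distribution and $\kappa\ge2(\alpha_\pi-1)$. Fix $\vartheta$, and let $P_\gamma^N$ be the law of $Y_1^N$. For all $\gamma>0$ and $w>0$, the total variation distance between $P_{\gamma+w/\sqrt N}^N$ and $P_\gamma^N$ tends to zero. Consequently, there is no regular $\sqrt N$-consistent estimator of $\gamma$, of $\mu$ or of $\E X_0$, even if $\vartheta$ is known.
\end{Theorem}

\begin{proof}
Fix $\gamma_->0$. All bounds below are uniform in $\gamma\ge\gamma_-$ and in the function $F=F(Y_1^N)$ with $|F|\le1$. Put $\chi_t=(\zeta_t^2-1)/(2V_t)$. Differentiating the conditional Gaussian density gives
\[
\partial_\gamma\E_\gamma F=\E_\gamma\Big[F\sum_{t=1}^N\chi_t\Big].
\]
We show that this is $o(\sqrt N)$ by comparing it with the effect of additional jumps.

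Regard $\eta$ as a Poisson random measure of points $\omega=(x,a,s)$ with intensity $\nu(dx)\pi(da)\,ds$. Let $\pi'$ be the density of $\pi$, and put $E_a=[\gamma_-\sqrt a/4,\ \gamma_-\sqrt a/2]$. Since $\kappa\ge2(\alpha_\pi-1)>0$, we have for $0<a\le1$
\begin{equation}\label{many}
\nu(E_a)\,\pi'(a)\ge c\,a^{\alpha_\pi-1-\kappa/2}\ge c .
\end{equation}
Fix $\delta\in(0,1)$ and put $\ell=\log(1/\delta)$. In the rest of the proof, $C$ does not depend on $\delta$. Define
\[
h(x,a)=\frac{1_{E_a}(x)\,1_{[\delta,1]}(a)}{x\,\nu(E_a)\,\pi'(a)},\qquad \Xi(d\omega)=h(x,a)\,1_{(0,N]}(s)\,\nu(dx)\pi(da)\,ds .
\]
Integrating $xh\,\nu(dx)\pi(da)$ over $x$ leaves Lebesgue measure on $[\delta,1]$. By \eqref{many}, $h\le Cx/a$, and hence $\iint h^2\,d\nu\,d\pi\le C\ell$. So the compensated Poisson integral $Q$ of $h1_{(0,N]}(s)$ satisfies $\E_\gamma Q^2\le CN\ell$.

Adding the point $\omega$ multiplies $V_t$ by $1+r_t(\omega)$, where $r_t(\omega)=xg_a(t-s)/V_t\ge0$. Since $\sum_tg_a(t-s)^2\le1/(2a)$, we have $|r(\omega)|^2\le1/8$ for $x\in E_a$. Write the corresponding conditional likelihood ratio as
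\[
L_\omega=\frac{d\Phi_{V(1+r(\omega))}}{d\Phi_V}(Y_1^N)=1+\sum_{t=1}^Nxg_a(t-s)\,\chi_t+R_\omega .
\]
The Mecke formula \cite[Theorem~4.1]{LP18} gives
\begin{equation}\label{mecke}
\E_\gamma[FQ]=\int\E_\gamma[F(L_\omega-1)]\,\Xi(d\omega).
\end{equation}

For the linear term and $1\le t\le N$,
\[
\int xg_a(t-s)\,\Xi(d\omega)=\int_\delta^1\int_0^tg_a(\tau)\,d\tau\,da=\ell-e_t,\qquad 0\le e_t\le\ell\,e^{-\delta(t-1)}.
\]
The $\chi_t$ are orthogonal and bounded in $L^2$. So $\|\sum_te_t\chi_t\|_2\le C_\delta$, uniformly in $N$.

For the remainder, write $r=r(\omega)$ and $\tilde r=r(\tilde\omega)$. The linear term of $L_\omega$ is $\frac12\sum_tr_t(\zeta_t^2-1)$, and $\E_\gamma[L_\omega(\zeta_t^2-1)|\eta]=r_t$. Thus \eqref{gauss} gives
\[
\E_\gamma[R_\omega R_{\tilde\omega}|\eta]=\prod_t(1-r_t\tilde r_t)^{-1/2}-1-\frac12\sum_tr_t\tilde r_t\le C\Big(\sum_tr_t\tilde r_t\Big)^2 .
\]
For $a\le1$ we have $\int g_a(i-s)g_a(j-s)\,ds\le Ca^{-1}e^{-a|i-j|}$. Using also $V_t\ge\gamma_-$ and $x\le C\sqrt a$, we obtain
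\begin{align*}
\E_\gamma\Big(\int R_\omega\,\Xi(d\omega)\Big)^2
&\le C\sum_{i,j=1}^N\Big(\int x^2g_a(i-s)g_a(j-s)\,\Xi(d\omega)\Big)^2\\
&\le C\sum_{i,j=1}^N\Big(\int_\delta^1\frac{e^{-a|i-j|}}{\sqrt a}\,da\Big)^2
\le CN\int_\delta^1\int_\delta^1\frac{d\tilde a\,da}{\sqrt{a\tilde a}\,(a+\tilde a)}\le CN\ell .
\end{align*}
Inserting these bounds into \eqref{mecke} yields
\[
\ell\,|\partial_\gamma\E_\gamma F|\le C\sqrt{N\ell}+C_\delta .
\]
Integrate over an interval of length $w/\sqrt N$. The upper limit of the total variation distance is then at most $Cw/\sqrt\ell$. Letting $\delta\to0$ proves the first assertion.

Suppose that $\tilde\gamma_N$ is a regular estimator with limit law $G$. By the first assertion, $G$ coincides with its translate by $w$, which is impossible. For fixed $\vartheta$, both $\mu$ and $\E X_0$ are strictly increasing affine functions of $\gamma$, so the same conclusion holds for them.
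\end{proof}

\begin{Remark}
Theorems~\ref{main} and~\ref{converse} show that, when the level is unknown, $\theta$ has a regular $\sqrt N$-consistent estimator if and only if \eqref{threshold} holds. Lemma~\ref{increments} is valid for all parameter values, so the obstruction concerns the level only. We do not know whether the maximum likelihood estimator of $\vartheta$ remains efficient when \eqref{threshold} fails. Leverage effects, and efficiency with an unspecified L\'evy measure, are not treated here.
\end{Remark}

\begin{thebibliography}{99}
\small
\bibitem{A74} Adenstedt, R. K. (1974). On large-sample estimation for the mean of a stationary random sequence. \emph{Ann. Statist.} \textbf{2} 1095--1107.
\bibitem{BN01} Barndorff-Nielsen, O. E. (2001). Superposition of Ornstein--Uhlenbeck type processes. \emph{Theory Probab. Appl.} \textbf{45} 175--194.
\bibitem{BNS01} Barndorff-Nielsen, O. E. and Shephard, N. (2001). Non-Gaussian Ornstein--Uhlenbeck-based models and some of their uses in financial economics. \emph{J. R. Stat. Soc. Ser. B} \textbf{63} 167--241.
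\bibitem{BNS13} Barndorff-Nielsen, O. E. and Stelzer, R. (2013). The multivariate supOU stochastic volatility model. \emph{Math. Finance} \textbf{23} 275--296.
\bibitem{BR96} Bickel, P. J. and Ritov, Y. (1996). Inference in hidden Markov models I: Local asymptotic normality in the stationary case. \emph{Bernoulli} \textbf{2} 199--228.
\bibitem{BRR98} Bickel, P. J., Ritov, Y. and Ryd\'en, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Ann. Statist.} \textbf{26} 1614--1635.
\bibitem{B81} Brillinger, D. R. (1981). \emph{Time Series: Data Analysis and Theory}. Holden-Day, San Francisco.
\bibitem{CS19} Curato, I. V. and Stelzer, R. (2019). Weak dependence and GMM estimation of supOU and mixed moving average processes. \emph{Electron. J. Stat.} \textbf{13} 310--360.
\bibitem{DMOH11} Douc, R., Moulines, E., Olsson, J. and van Handel, R. (2011). Consistency of the maximum likelihood estimator for general hidden Markov models. \emph{Ann. Statist.} \textbf{39} 474--513.
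\bibitem{DMR04} Douc, R., Moulines, E. and Ryd\'en, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. \emph{Ann. Statist.} \textbf{32} 2254--2304.
\bibitem{D94} Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Springer, New York.
\bibitem{GaS07} Gander, M. P. S. and Stephens, D. A. (2007). Stochastic volatility modelling in continuous time with general marginal distributions: inference, prediction and model selection. \emph{J. Statist. Plann. Inference} \textbf{137} 3068--3081.
\bibitem{GLT19} Grahovac, D., Leonenko, N. N. and Taqqu, M. S. (2019). Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes. \emph{Stochastic Process. Appl.} \textbf{129} 5113--5150.
\bibitem{GS10} Griffin, J. E. and Steel, M. F. J. (2010). Bayesian inference with stochastic volatility models using continuous superpositions of non-Gaussian Ornstein--Uhlenbeck processes. \emph{Comput. Statist. Data Anal.} \textbf{54} 2594--2608.
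\bibitem{IH81} Ibragimov, I. A. and Has'minskii, R. Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer, New York.
\bibitem{J05} James, L. F. (2005). Analysis of a class of likelihood based continuous time stochastic volatility models including Ornstein--Uhlenbeck models in financial economics. arXiv:math/0503055.
\bibitem{LP18} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem{LY88} Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} \textbf{16} 483--520.
\bibitem{MPR09} Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V} 273--292. IMS, Beachwood.
\bibitem{RPD04} Roberts, G. O., Papaspiliopoulos, O. and Dellaportas, P. (2004). Bayesian inference for non-Gaussian Ornstein--Uhlenbeck stochastic volatility processes. \emph{J. R. Stat. Soc. Ser. B} \textbf{66} 369--393.
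\bibitem{STW15} Stelzer, R., Tosstorff, T. and Wittlinger, M. (2015). Moment based estimation of supOU processes and a related stochastic volatility model. \emph{Stat. Risk Model.} \textbf{32} 1--24.
\bibitem{TvH14} Tong, X. T. and van Handel, R. (2014). Conditional ergodicity in infinite dimension. \emph{Ann. Probab.} \textbf{42} 2243--2313.
\bibitem{vdV98} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem{vH09} van Handel, R. (2009). The stability of conditional Markov processes and Markov chains in random environments. \emph{Ann. Probab.} \textbf{37} 1876--1925.
\end{thebibliography}

\end{document}
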